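# The method of several simplest equations without an ansatz: balance equations and a dimension bound for multi-soliton solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the multi-soliton solutions that the modified method of simplest equation can produce when several simplest equations are used. We treat polynomial partial differential equations with an irreducible non-homogeneous linear part, and we assume neither a bilinear form nor a particular transformation. We prove that: (i) if the poles of the one-soliton solution are principal, they fix the degrees of every rational $N$-soliton solution, so the method becomes a finite and complete test; (ii) if three-soliton solutions exist for generic wave vectors, the linear part has at most three essential variables; (iii) if it has three, the dispersion surface consists of the differences of points of one space curve. To our knowledge, (ii) and (iii) were available only for Hirota bilinear equations. In particular, no evolution equation of our class with multidimensional dispersion has generic three-soliton solutions, whatever its nonlinearity.

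## 1. Introduction

Exact solutions are among the few sources of complete information about the collision of nonlinear waves. Several direct methods construct them. Hirota's method [1] rests on a bilinear form of the equation. Truncated Painlevé expansions [2] suggest the transformations that lead to such forms. Kudryashov's method of simplest equation [3] builds travelling waves from a solution of one elementary equation.

Vitanov [4] extended the modified version of this method to several simplest equations and any number of spatial variables. He illustrated the extension with the bisoliton of the Korteweg–de Vries (KdV) equation, and later developed it as the Simple Equations Method [5]. The extended method is meant to find multi-soliton solutions whenever they exist. However, its user has to guess a transformation and a polynomial in the solutions of the simplest equations, and a failed guess proves nothing. Two questions remain: which degrees must be tried, and for which equations can the search succeed?

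On the first question, Rosales [6] obtained multi-solitons by summing series of exponentials. Hereman, Nuseir and Göktaş [7, 8] compute them without bilinear forms, and find example by example where their expansions terminate.

On the second question, the available answers concern bilinear equations $P(D)\tau\cdot\tau=0$. After Hietarinta's search [9], the strongest result we know is due to Shi [10, Theorem 1.4]. Suppose that Hirota's three-soliton condition holds on a simple non-conical component of $\{P=0\}$ that passes through the origin and has at least three essential variables. Then it has exactly three, and it is the difference surface of one of the curves
$$(\xi,\xi^2,\xi^3),\qquad(\xi,\xi^3,\xi^5),\qquad(\xi,\xi^{-1},\xi^3).$$
Shi's proof uses the explicit bilinear three-soliton identity and the multiplicativity of phase factors at resonances. Such product rules are also familiar from the bootstrap equations of scattering theory [11]. Difference surfaces appeared earlier in the work of Zakharov and Schulman [12] on Hamiltonian systems with additional integrals.

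Our aim is to answer both questions without a bilinear form. No three-soliton identity is then available, and we derive the product rule from the linearization at one soliton. Sect. 2 states two theorems and proves them in seven steps. Sect. 3 gives examples, one of which lies outside the bilinear list above. Sect. 4 contains concluding remarks.

## 2. The method without an ansatz

Let $x=(x_1,\dots,x_D)$ comprise all independent variables, including time. We consider
$$P(\partial)u=\Phi[u].\tag{1}$$
The symbol $P$ is a non-homogeneous polynomial of degree $n\ge2$, irreducible over $\mathbb C$. The nonlinearity $\Phi\neq0$ is a polynomial in $u$ and its derivatives of order at most $n$, with constant coefficients and without constant or linear terms. Let $\ell$ be the lowest order of a derivative occurring in $\Phi$, with $\ell=0$ if $u$ itself occurs. Put
$$V=\{P=0\},\qquad m=\dim V=D-1,\qquad W=\{w:\ w\cdot\nabla P\equiv0\},\qquad \rho=D-\dim W.$$
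The number $\rho$ of *essential variables* is the least number of linear forms in which $P$ can be written.

The simplest equations are $\nabla f_j=p_jf_j$ with wave vectors $p_j\in V$. We look for a formal solution
$$U_N=f_1+\dots+f_N+\sum_{|\mu|\ge2}a_\mu f^\mu .\tag{2}$$
With $\mu\cdot p=\sum\mu_jp_j$, Eq. (1) gives the recursion
$$P(\mu\cdot p)\,a_\mu=\text{a polynomial in } p \text{ and the } a_\lambda \text{ with } \lambda<\mu,\tag{3}$$
where multi-indices are ordered componentwise.

Fix a countable algebraically closed field $K\subset\mathbb C$ containing the coefficients of (1). *Generic* means generic over $K$, and divisors are prime and defined over $K$. The non-generic points of $V^N$ form a countable union of proper algebraic subsets. All generic points are conjugate over $K$, so the properties below hold for all of them once they hold for one.

By Step 1, Eq. (3) determines $U_N$ uniquely at generic $p$, and the $a_\mu$ are rational functions on $V^N$. We write $R(f;k)$ for $U_1$ with wave vector $k$, and $\theta=f\,d/df$.

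**Definition.** Eq. (1) *has $N$-soliton solutions* if, for generic $(p_1,\dots,p_N)$:

- (a) $U_N$ is rational in $f_1,\dots,f_N$, or $\ell\ge1$ and all $f_j\,\partial U_N/\partial f_j$ are rational;
- (b) $\theta^\ell R\to0$ as $f\to\infty$.

Condition (a) allows rational functions of any degree and, for $\ell\ge1$, their logarithms and arctangents. Condition (b) says that the single wave is a pulse or the potential of a pulse. Bilinear equations with irreducible non-homogeneous even $P$ and $P(0)=0$ are included, through $u=2\log\tau$, for which $\ell\geq2$.

Suppose that $R$ is rational and has a pole $f_0$ of order $e$, and put $z=\log(f/f_0)$. Give $\partial^\alpha u$ the weight $e+|\alpha|$, and let $M$ be the largest weight of a monomial in (1). The linearization of (1) at $R$ maps $z^{j-e}$ to $I(j)z^{j-M}$ plus higher powers. The roots of the polynomial $I$ are the resonances of the Painlevé test [2]. We call the pole *principal* if $I(j)\ne0$ for all integers $j\le-2$.

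**Theorem 1 (balance equations).** *Let $\Phi$ have order less than $n$, and let (1) have $N$-soliton solutions with $U_N$ rational. Suppose that all poles of $R$ are principal, and let $d_e$ be the number of poles of order $e$. Then $U_N=G/\prod_e\tau_e^{\,e}$ with polynomials $G,\tau_e$ such that $\tau_e(0)=1$ and*
$$\deg_{f_j}\tau_e=d_e,\qquad \deg_{f_j}G\le\sum_e e\,d_e\qquad(j=1,\dots,N).\tag{4}$$

Thus, once $R$ is known, a single substitution with the degrees (4) either finds the rational $N$-soliton solution or proves that there is none.

**Theorem 2 (dimension bound).** *Let (1) have three-soliton solutions, and let $\rho\ge3$. Then $\rho=3$, and there is an irreducible non-planar algebraic curve $\Gamma\subset\mathbb C^D/W$ such that*
$$V/W=\overline{\{a-b:\ a,b\in\Gamma\}}.$$
*Moreover, $P$ is even or odd, has no constant or linear term, and has degree $n\ge4$. Its quadratic part is zero or has rank three. The quadratic part of $\Phi$ is nonzero.*

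**Step 1.) The dispersion hypersurface.** We need three facts.

**(F1)** *For generic $k\in V$, the top homogeneous part $P_n$ satisfies $P_n(k)\ne0$, and $P(jk)\neq0$ for all integers $j$ with $|j|\ge2$.*

Otherwise $P$ divides $P_n$ or $P(j\,\cdot)$. Both are impossible because $P$ is not homogeneous.

**(F2)** *For nonzero integers $i,j$, the set $\{z:\ z+iV\subset jV\}$ is empty or a coset of $W$. Consequently $P(\mu\cdot p)\neq0$ at generic $p$ whenever $\mu\in\mathbb Z^N$ has at least two nonzero entries.*

The inclusion is an equality of irreducible hypersurfaces, so two such $z$ differ by a vector $w$ with $V+w=V$. Then $P(\cdot+tw)=P$ for all integers $t$, and hence $w\in W$. If the second assertion failed, $V$ would lie in a coset of $W$. But $V$ lies in no affine hyperplane, since $n\ge2$.

**(F3)** *If $\rho\ge3$ and $(i,j)\neq(0,0)$, then $ip+jq$ does not stay in one coset of $W$ along any divisor of $V\times V$.*

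Indeed, the set of such $(p,q)$ has dimension at most $m+\dim W\le2m-2$.

By (F1) and (F2), the recursion (3) is uniquely solvable at generic $p$.

Call a point of $V^N$ *admissible* if each of its $N$ entries is generic in $V$; the entries need not be independent. Call a divisor admissible if its generic point is admissible. Admissible points are smooth, and every divisor through one is admissible. So a rational function is regular at an admissible point unless an admissible pole divisor passes through it.

**Step 2.) Expansion about one soliton.** Assume that $N$-soliton solutions exist. Put $f=f_1$, $k=p_1$, $g=(f_2,\dots,f_N)$, and write
$$U_N=R(f)+\sum_{\nu\ne0}u_\nu(f)g^\nu,\qquad q_\nu=\sum_{j\ge2}\nu_jp_j .$$
By (a), the $u_\nu$ are rational in $f$, with coefficients in $K(p)$. They satisfy
$$L(k,q_\nu)u_\nu=S_\nu,\qquad L(k,q)=P(k\theta+q)-\sum_\alpha\Phi_\alpha[R]\,(k\theta+q)^\alpha .\tag{5}$$
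Here $\Phi_\alpha$ is the derivative of $\Phi$ with respect to $\partial^\alpha u$. The source $S_\nu$ is a sum of products of at least two factors $(k\theta+q_\lambda)^\alpha u_\lambda$ with $0<\lambda<\nu$, multiplied by higher derivatives of $\Phi$ evaluated at $R$.

The functions $\theta^jR$ with $j\ge\ell$ are rational and vanish at $f=0$ and $f=\infty$. Hence every derivative of $\Phi$ evaluated at $R$ tends, at both ends, to its value at $u=0$. In particular, at either end,
$$w\sim cf^s\quad\Longrightarrow\quad L(k,q)w=\big(cP(q+sk)+o(1)\big)f^s.\tag{6}$$

For $|\nu|=1$ we have $S_\nu=0$. In this case we write $u_\nu=J(f;k,q)=\sum_i b_i(k,q)f^i$. Here $b_0=1$, and $b_i$ is the coefficient of $f_1^if_2$ in $U_2$.

**Lemma 1.** *Each $u_\nu$ is bounded at $f=\infty$, and $A(k,q):=J(\infty;k,q)$ is nonzero. There is $B\in K(k)[f]$ with $B(0)=1$ such that*
$$u_\nu=E_\nu(f)/B(f)^{e_\nu}\tag{7}$$
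*for polynomials $E_\nu$ with $\deg E_\nu\le e_\nu\deg B$.*

*Proof.* Use induction on $\nu$, so that $S_\nu$ is bounded at infinity. If $u_\nu\sim cf^s$ with $s\ge1$, then (6) gives $P(q_\nu+sk)=0$, contradicting (F2). For $J$ the source vanishes, and the same argument excludes every $s\ne0$.

The coefficient of $\theta^n$ in $L$ does not depend on $q$, and equals $P_n(k)\ne0$ at $f=0$. Let $B$ vanish exactly at the zeros of this coefficient and at the poles of $\theta^\ell R$. At any other point $f\neq0$, the source is regular by induction. A pole of $u_\nu$ there would give an uncancelled pole of $\theta^nu_\nu$ in (5). ∎

The coefficients of $E_\nu$ are $K(k)$-linear combinations of Taylor coefficients of $u_\nu$ at $f=0$, and conversely. Nonzero elements of $K(k)$ are units at admissible points. This has two consequences.

- If all Taylor coefficients of $u_\nu$ are regular at an admissible point, then so is $u_\nu(\infty)$, and it can be computed after specialization.
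- If some Taylor coefficient has a pole along an admissible divisor $Y$, multiply $u_\nu$ by the least power of a local equation of $Y$ that removes all such poles, and restrict to $Y$. The resulting *leading polar part* is a nonzero rational function of $f$, regular at $0$ and bounded at $\infty$.

**Step 3.) The balance equations: proof of Theorem 1.** Write $U_N=G/Q$ in lowest terms. We use the standard facts that formal power series rings are factorial, that coprime polynomials stay coprime in them, and that an irreducible polynomial acquires no repeated factor there. In particular, $Q$ does not vanish at any point where $G/Q$ is a formal power series. Normalize $Q(0)=1$.

Since $\Phi$ has order less than $n$, the polynomial $B$ vanishes only at the poles of $R$. At any other point $f_0$, all $u_\nu$ are regular, so $Q(f_0,0)\ne0$.

Now let $f_0$ be a pole of order $e$. For a polynomial $\varphi(g)$ with $\varphi(0)=0$, substitute $z=\zeta+\varphi(g)$ and write $U_N=R(\zeta)+\sum v_\nu(\zeta)g^\nu$. In the new variables,
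$$\partial=\Big(k-\sum_{j\ge2}p_jf_j\frac{\partial\varphi}{\partial f_j}\Big)\partial_\zeta+\sum_{j\ge2}p_jf_j\frac{\partial}{\partial f_j}.$$
Suppose that all $v_\lambda$ with $|\lambda|<|\nu|$ have poles of order at most $e$. Each derivative raises the order by at most one, so the equation shows that $L(k,q_\nu)v_\nu$ has a pole of order at most $M$.

The polynomial $I$ is the same for all operators $L(k,q)$, because $q$ enters only terms of lower weight. If $v_\nu$ had a pole of order $e+i$ with $i\ge2$, then $I(-i)\ne0$ would give a pole of order $M+i$. So $v_\nu$ has a pole of order at most $e+1$.

Adding $cg^\nu$ to $\varphi$ adds $c\,dR/d\zeta$ to $v_\nu$, and changes only terms of higher degree in $g$ besides. We choose $c$ to remove $\zeta^{-e-1}$. By induction we obtain a formal series $\varphi(g)$ for which $(z-\varphi)^eU_N$ is a unit of $\mathbb C[[z,g]]$. By coprimality,
$$Q=\text{unit}\cdot(z-\varphi(g))^e .\tag{8}$$
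Hence $Q(f,0)$ is the denominator of $R$, of degree $d=\sum e\,d_e$.

At infinity, let $\delta=\max(\deg_fG,\deg_fQ)$. The polynomials $f^{-\delta}G$ and $f^{-\delta}Q$ in $1/f$ and $g$ are coprime. By Lemma 1 and (b), their ratio lies in $\mathbb C[[1/f,g]]$. So $f^\delta$ occurs in $Q(f,0)$, and $\delta=\deg_fQ=d$. All of this holds with any $f_j$ in the role of $f$.

It follows that every factor of $Q$ keeps its degree in $f_j$ when restricted to the $f_j$-axis. Each irreducible factor therefore vanishes at a pole of $R$ on some axis. By (8), it is the only factor vanishing there, its zero on the axis is simple, and its multiplicity in $Q$ is the order of that pole. Let $\tau_e$ be the product of the factors of multiplicity $e$. On every axis, $\tau_e$ has simple zeros exactly at the $d_e$ poles of order $e$. This gives (4). ∎

**Step 4.) The transmission coefficient.** From now on, assume the hypotheses of Theorem 2. We show that
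$$V=-V,\qquad A(k,q)A(-k,q)=1,\qquad A(k,k)=0.\tag{9}$$

By (a) and (b), $\theta R$ is rational, nonconstant and bounded at infinity. Let $c_0$ be its limit, which is zero unless $\ell\ge2$. Let $\tilde R\ne0$ be the series in $1/f$ without constant term such that $\theta\tilde R=\theta R-c_0$. Then $\theta^j\tilde R=\theta^jR$ for $j\ge\ell$.

Apply $\theta$ to the equation for $R$ and expand at infinity. This gives
$$\theta\big(P(k\theta)\tilde R-\Phi[\tilde R]\big)=-P(0)c_0.$$
The bracket has no constant term, so it vanishes. The leading term $cf^{-j}$ of $\tilde R$ then satisfies $P(-jk)=0$. By (F1), $j=1$. Hence $V=-V$, and $\tilde R=R(c/f;-k)$ by uniqueness.

In the variable $c/f$, the operator $L(k,q)$ therefore becomes $L(-k,q)$. By (6) and (F2), a series solution in $1/f$ is determined by its constant term, so
$$J(f;k,q)=A(k,q)\,J(c/f;-k,q).$$
Letting $f\to0$ gives the second identity in (9).

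By (F1) and (3), the coefficients of $U_2$ are regular at $q=k$, and there $U_2=R(f_1+f_2)$. So $J(f;k,k)=R'(f)$, which vanishes at infinity. By Step 2, $A$ is regular at $(k,k)$ and vanishes there.

Since $A\not\equiv0$, it has an admissible zero divisor. By (9), **$A$ also has an admissible pole divisor.**

**Step 5.) The poles come from pairs of waves.**

**Lemma 2.** *No coefficient of $U_3$ has a pole along a divisor $Y\subset V^3$ that projects densely onto each of the three products $V\times V$.*

*Proof.* Otherwise choose a minimal $\nu=(\nu_2,\nu_3)$ such that $u_\nu$ has a pole along $Y$. Then $\nu_2,\nu_3\ge1$, because a function of only two wave vectors has no pole along $Y$. The source $S_\nu$ is regular along $Y$. So the leading polar part $w$ solves $L(k,q_\nu)w=0$ at a generic point $(k,p_2,p_3)$ of $Y$.

Let $w$ have exponent $i\ge0$ at $f=0$ and exponent $s\le0$ at $f=\infty$. By (6),
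$$r:=q_\nu+ik\in V,\qquad r-(i-s)k\in V.\tag{10}$$
The pair $(p_2,p_3)$ is generic, so (F2) gives $i\geq1$.

We claim that $(k,r)$ is a generic point of $V\times V$. The set of $(p_2',p_3')\in V^2$ with $\nu_2p_2'+\nu_3p_3'=q_\nu$ has dimension at most $m-1$, unless $q_\nu-\nu_2V=\nu_3V$. By (F2), that equality would confine $\nu_2V+\nu_3V$ to a coset of $W$, which is impossible. So the image of $Y$ under $(k,p_2,p_3)\mapsto(k,r)$ has dimension at least $(3m-1)-(m-1)=2m$, as claimed.

Since $i-s\ge1$, the second relation in (10) now contradicts (F2). ∎

**Lemma 3.** *Every admissible pole divisor $Z$ of $A$ is a pole divisor of $b_1$. In particular, $k+q\in V$ for $(k,q)\in Z$.*

*Proof.* Let $Z$ be an admissible divisor along which $b_1$ is regular, with generic point $(k,q)$. By Step 2, it suffices to show that every $b_i$ is regular along $Z$. We use induction on $i\ge2$.

On $p_1=p_2$ we have $U_3=U_2(f_1+f_2,f_3)$. So the coefficient $a_\mu$ with $\mu=(1,i-1,1)$ restricts there to $i\,b_i$. It is enough to prove that $a_\mu$ is regular at the admissible point $(k,k,q)$.

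Suppose that a pole divisor $Y$ of $a_\mu$ passes through this point. By Lemma 2, $Y$ is the preimage of a divisor $Y'$ in two of the variables, say $p_\alpha,p_\beta$, while the third variable $p_\gamma$ is free. Take a minimal $\lambda\le\mu$ such that $a_\lambda$ has a pole along $Y$. By (3), $|\lambda|\ge2$ and $P(\lambda\cdot p)=0$ on $Y$.

If $\lambda_\gamma\ne0$, then by (F2) the vector $\lambda_\alpha p_\alpha+\lambda_\beta p_\beta$ stays in one coset of $W$ on $Y'$. By (F3), $\lambda_\alpha=\lambda_\beta=0$. This contradicts (F1). Hence $\lambda_\gamma=0$, and (F1) shows that $\lambda_\alpha,\lambda_\beta\ne0$.

If $\{\alpha,\beta\}=\{1,2\}$, evaluation at $(k,k,q)$ gives $P(|\lambda|k)=0$, contrary to (F1). Otherwise we may take $\beta=3$. Then $Y'$ contains $(k,q)$, so $Y'=Z$, and $a_\lambda=b_{i'}(p_\alpha,p_3)$ with $1\le i'<i$. This contradicts the induction hypothesis.

The last assertion follows from (3), since the poles of $b_1$ lie in $P(k+q)=0$. ∎

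**Step 6.) The product rule at a resonance.**

**Lemma 4.** *Let $Z$ be an admissible pole divisor of $b_1$. Then $(p,q)\mapsto p+q$ maps $Z$ densely into $V$, and on $V\times Z$*
$$A(k,p)A(k,q)=A(k,p+q).\tag{11}$$

*Proof.* The fibre of $Z$ over $z$ has dimension at most $m-1$, unless $z-V=V$. By (F2) and (F3), this equality fails at a generic point of $Z$. So the image has dimension at least $(2m-1)-(m-1)=m$.

Consider $u_{(1,1)}$ in $U_3$, with wave vectors $k,p,q$. Its source is bilinear in $J(f;k,p)$ and $J(f;k,q)$, and its coefficients have equal limits at $f=0$ and $f=\infty$. Evaluating (5) at the two ends gives
$$u_{(1,1)}(0)=b_1(p,q),\qquad u_{(1,1)}(\infty)=A(k,p)A(k,q)\,u_{(1,1)}(0).$$
Thus $u_{(1,1)}$ has a pole along $V\times Z$. Its source is regular there, because $(k,p)$ and $(k,q)$ are generic pairs. The leading polar part $w$ therefore satisfies
$$L(k,p+q)w=0,\qquad w(\infty)=A(k,p)A(k,q)\,w(0).$$
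The pair $(k,p+q)$ is generic too. By uniqueness of power series solutions, $w=w(0)J(f;k,p+q)$, and $w(0)\ne0$ since $w\neq0$. Comparing the values at infinity gives (11). ∎

**Step 7.) The shape of the dispersion surface: proof of Theorem 2.** Call $(p,C)$ a *resonant pair* if $p$ is generic in $V$ and $C$ is an irreducible component of $\{k:(k,p)\in Z\}$ for some admissible pole divisor $Z$ of $A$. Such pairs exist by Step 4, and $\dim C=m-1$. We first prove that
$$C-C\subset V.\tag{12}$$

Let $k,q$ be independent generic points of $C$, over a countable algebraically closed field that contains $K(p)$ and over which $C$ is defined. Both $(k,p)$ and $(q,p)$ are generic points of $Z$. Lemmas 3 and 4, together with (9), give the identity
$$A(-k,p)\,A(-k,q)\,A(k,p+q)=1$$
of rational functions on $V\times Z$. At our point the first factor is regular and vanishes. Hence one of the other two factors is not regular. The points $(-k,q)$ and $(k,p+q)$ are admissible, so one of the following holds.

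1. The point $(-k,q)$ lies on an admissible pole divisor of $A$. Then $q-k\in V$ by Lemma 3, and (12) follows.
2. The point $(k,p+q)$ lies on an admissible pole divisor $Z'$ of $A$. Since $k$ is generic on $C$ independently of $q$, all of $C$ lies in the fibre of $Z'$ over $p+q$. So $(p+q,C)$ is again a resonant pair.

If (12) fails, the second case repeats indefinitely. Then $p+q_1+\dots+q_j\in V$ for all $j$ and for independent generic $q_i\in C$, hence for all $q_i\in C$. Taking every $q_i$ equal to $q$ shows that the polynomial $P(p+tq)$ in $t$ vanishes identically. Its leading coefficient is $P_n(q)$, which is nonzero by (F1). This contradiction proves (12).

Let $T_a$ be the tangent space of $C$ at a smooth point $a$. The differential of $(a,b)\mapsto a-b$ has image $T_a+T_b$. By (12), $\dim(T_a+T_b)\le m$.

Suppose that all $T_a$ equal one subspace $T$. Then $C=q+T$ and $T\subset V$, so every homogeneous part of $P$ vanishes on $T$. These parts have no common factor, so their common zero set has dimension at most $m-1$. Thus $T$ is a component of that set and is defined over $K$. As $q$ is generic in $V$, the inclusion $q+T\subset V$ gives $V+T=V$. Then $\dim W\ge m-1$, contrary to $\rho\ge3$.

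So there are $a,b$ with $T_a\ne T_b$, and $\overline{C-C}=V$. Put $H=T_a+T_b$ and $S=T_a\cap T_b$, of dimensions $m$ and $m-2$. Any other tangent space $T_c$ meets each of $T_a,T_b$ in codimension at most one. It therefore contains $S$ or lies in $H$. Both conditions are closed and $C$ is irreducible, so one of them holds for all $c$.

If all $T_c$ lie in $H$, then $V=H$, which is impossible. Hence the constant vector fields in $S$ are tangent to $C$. It follows that $C+S=C$ and $V+S=V$, so $S\subset W$. Since $\dim W\le m-2$, we get $S=W$ and $\rho=3$. The curve $\Gamma=C/W$ has the required property. It is not planar, because $V$ is not a hyperplane.

Finally, expand $P(\Gamma(t+h)-\Gamma(t))=0$ in $h$. The lowest homogeneous part of $P$ vanishes on all tangent vectors of $\Gamma$. These do not lie in one plane, so that part is neither a constant nor a product of linear forms. Its degree is therefore at least two, and it has rank three if it is quadratic. By (9), $P$ is even or odd. Being non-homogeneous, it has degree $n\ge4$. Since $b_1$ has a pole, the quadratic part of $\Phi$ is nonzero. ∎

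## 3. Examples

### 3.1. The KdV and Kaup–Kupershmidt equations

Let $\kappa$ be the $x$-component of the wave vector. The equation $u_t+\sigma uu_x+u_{xxx}=0$ considered in [4] has
$$R=f\Big(1+\frac{\sigma f}{12\kappa^2}\Big)^{-2},\qquad I(j)=\kappa^3(j+1)(j-4)(j-6).$$
There is one double pole, and it is principal. By Theorem 1, the denominator of the $N$-soliton solution is $\tau^2$ with $\tau$ of degree one in each $f_j$. For $N=2$ this is the four-term polynomial that was assumed in [4].

The Kaup–Kupershmidt equation
$$u_t+u_{xxxxx}+10uu_{xxx}+25u_xu_{xx}+20u^2u_x=0$$
has the one-soliton solution $u=\frac32\partial_x^2\log(1+h+h^2/16)$, with $h$ proportional to $f$ [7]. It has two double poles, at each of which $R\sim-\frac32\kappa^2z^{-2}$. Substitution gives
$$I(j)=\kappa^5(j+1)(j-3)(j-5)(j-6)(j-7).$$
For every $N$, the denominator must therefore be $\tau^2$ with $\tau$ of degree two in each $f_j$. This explains the termination found by computation for small $N$ in [7, 8].

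### 3.2. Evolution equations in several space variables

Consider $u_t=\Omega(\nabla)u+\Phi[u]$, where $\Omega$ is a polynomial of degree at least two and $\Phi$ is as in (1). The symbol $\omega-\Omega(\kappa)$ is irreducible, is not homogeneous, and has a linear term. It has $\rho\le2$ only if $\Omega(\kappa)=\Omega_1(c\cdot\kappa)+b\cdot\kappa$ for a polynomial $\Omega_1$ in one variable. Theorem 2 gives the following.

**Corollary.** *Unless $\Omega$ has this one-dimensional form, the equation has no three-soliton solutions, for any choice of $\Phi$.*

This applies to the Zakharov–Kuznetsov equation $u_t+\partial_x(\Delta u+3u^2)=0$ in two or more space variables, although it has plane solitons for generic wave vectors.

### 3.3. Equations with three or more essential variables

The Kadomtsev–Petviashvili (KP) equation with $d$ transverse variables is
$$(u_t+6uu_x+u_{xxx})_x+3\Delta_yu=0 .$$
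Its symbol $\kappa\omega+\kappa^4+3\sum\lambda_i^2$ has $\rho=d+2$. For $d=1$ it has $N$-soliton solutions, and $\Gamma=(\xi,\xi^2,-4\xi^3)$. For $d\ge2$, Theorem 2 excludes three-soliton solutions of any degree. It also excludes them for the Jimbo–Miwa equation
$$u_{xxxy}+3u_yu_{xx}+3u_xu_{xy}+2u_{yt}-3u_{xz}=0,$$
whose symbol has $\rho=4$.

The list of three curves in [10] does not carry over to Eq. (1). The soliton tau functions of the KP hierarchy [13] satisfy
$$(D_1^4+3D_2^2-4D_1D_3)\,\tau\cdot\tau=0,\qquad (D_1^3D_2+2D_2D_3-3D_1D_4)\,\tau\cdot\tau=0 .$$
Write both equations for $w=2\log\tau$. Add $\partial_2$ of the first to $2\partial_1$ of the second, which eliminates the third time. With $(x,y,t)=(t_1,t_2,t_4)$ and $u=w_x$, one more $x$-derivative gives the known Date–Jimbo–Kashiwara–Miwa equation
$$2u_{xxt}=u_{xxxxy}+u_{yyy}+4u_xu_{xxy}+6u_{xx}u_{xy}+2u_yu_{xxx}.$$
It has the form (1) with $\ell=1$, and it has $N$-soliton solutions for all $N$. Its irreducible symbol $2\kappa^2\omega-\kappa^4\lambda-\lambda^3$ has degree five and defines the difference surface of $(\xi,\xi^2,\xi^4)$. The three bilinear symbols in [10] have degrees four, six and four. So Theorem 2 covers dispersion surfaces that do not occur in the bilinear classification.

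### 3.4. Two hypotheses that cannot be weakened

Three solitons cannot be replaced by two. For every $d$, the KP equation above has the two-soliton solution
$$u=2\,\partial_x^2\log\Big(1+f_1+f_2-\frac{P(p_1-p_2)}{P(p_1+p_2)}f_1f_2\Big).$$

Condition (b) cannot be dropped either. In any dimension, the equation $(1-u)(u_t-\Delta u)=2|\nabla u|^2$ is solved by $u=v/(1+v)$ whenever $v_t=\Delta v$. Taking $v=f_1+\dots+f_N$ gives rational solutions for every $N$. Here $\ell=0$ and $R\to1$.

## 4. Concluding remarks

The extended method of [4] leaves the form of a multi-soliton solution to be guessed. Theorem 1 replaces the guess by balance equations that are read off from one soliton and hold for all $N$. Theorem 2 shows that for three or more solitons the method can succeed only if the linear part has at most three essential variables, and that with three the dispersion surface must be a difference surface.

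The results concern scalar equations with irreducible symbols and plane solitons with generic wave vectors. They do not exclude solutions whose wave vectors obey additional constraints. Unlike [10], we do not treat reducible symbols, and we do not determine which curves $\Gamma$ occur. That classification for Eq. (1), and a degree bound at non-principal poles, are left open.
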